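\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Uniqueness for stable-like processes by a maximum principle]{Uniqueness in law for stable-like processes of variable order by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be the non-local operator on $\Rd$ with jump kernel $n(x,h)|h|^{-d-\alpha(x)}$, where $n$ is even in $h$ and lies between two positive constants, and $\alpha$ takes values in a compact subset of $(0,2)$. Jin proved uniqueness for the martingale problem for $\A$ under Dini-type conditions on $n$ and $\alpha$. We give a short, self-contained proof of this theorem. It applies the maximum principle to the Littlewood--Paley pieces of the difference of two resolvent measures, and it needs no heat kernel estimates, no parametrix and no localization.
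\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$. This note concerns the stable-like operator of variable order
\begin{equation}\label{eq:A}
\A f(x)=\int_{\Rd\setminus\{0\}}\left[f(x+h)-f(x)-\mathbf{1}_{\{|h|\le1\}}h\cdot\nabla f(x)\right]\frac{n(x,h)}{|h|^{d+\alpha(x)}}\dd h
\end{equation}
and the question whether it determines the law of a process.

For variable order and rough coefficients, uniqueness results go back to Bass \cite{Bass} in dimension one. Tang \cite{Tang} treated higher dimensions, for coefficients $n(x,h)$ that approach a function of $x$ alone as $h\to0$. Jin \cite{Jin} proved uniqueness with no regularity in $h$, and his theorem is our subject. For H\"older continuous coefficients, heat kernels of variable order operators are constructed by the parametrix method in \cite{CCW,KKS}. For constant order, Littlewood--Paley theory offers another route. Ling and Zhao \cite{LZ} used it to obtain Schauder estimates and well-posedness of the martingale problem with H\"older coefficients, and Dong, Jung and Kim \cite{DJK} recently used it to obtain $L^p$-estimates with square-Dini coefficients.

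We work under the hypotheses of \cite{Jin}.

\begin{assumption}\label{ass}
The functions $n$ and $\alpha$ are Borel measurable, and there are constants $\kappa_1,\kappa_2,\underline\alpha,\overline\alpha$ such that:
\begin{itemize}
\item[(a)] $n(x,\cdot)$ is even for every $x$, and $0<\kappa_1\le n\le\kappa_2<\infty$;
\item[(b)] the modulus $\psi(r):=\sup_{h}\sup_{|x-y|\le r}|n(x,h)-n(y,h)|$ satisfies $\int_0^1\psi(r)\frac{\mathrm{d}r}{r}<\infty$;
\item[(c)] $0<\underline\alpha\le\alpha\le\overline\alpha<2$;
\item[(d)] the modulus $\beta(r):=\sup_{|x-y|\le r}|\alpha(x)-\alpha(y)|$ satisfies $\int_0^1\beta(r)|\ln r|\frac{\mathrm{d}r}{r}<\infty$.
\end{itemize}
\end{assumption}

\begin{rem}
The condition $\beta(r)=o(|\ln r|^{-1})$ as $r\to0$, which is also listed in \cite{Jin}, follows from (d). Indeed, $\beta$ is nondecreasing, so $\beta(r)|\ln r|^2\le2\int_r^1\beta(s)|\ln s|\frac{\mathrm{d}s}{s}$ for $0<r<1$.
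\end{rem}

Let $X$ be the coordinate process on the space $D$ of c\`adl\`ag paths $[0,\infty)\to\Rd$. Give $D$ the $\sigma$-field generated by $X$, and let $(\mathcal F_t)$ be the natural filtration. A probability measure $\bP$ on $D$ \emph{solves the martingale problem} for $\A$ if, for every $f\in C_b^2(\Rd)$, the process $f(X_t)-\int_0^t\A f(X_s)\dd s$ is an $(\mathcal F_t)$-martingale under $\bP$. Its \emph{initial law} is the law of $X_0$.

\begin{thm}[Jin \cite{Jin}]\label{thm:main}
Under Assumption \ref{ass}, two solutions of the martingale problem for $\A$ with the same initial law coincide. In particular, at most one solution starts from any given $x\in\Rd$.
\end{thm}

The proof in \cite{Jin} follows the parametrix technique of Bass and Perkins \cite{BP}. It imports bounds on the densities of the L\'evy processes with frozen coefficients, and then estimates how these densities and their second differences react to a change of the coefficients. This gives the theorem when $\overline\alpha<2\underline\alpha$. A localization argument removes that restriction.

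Like \cite{BP,Jin}, we consider the difference $\mu$ of the resolvent measures of two solutions, freeze the coefficients at the terminal point, and show that $\|\mu\|\le\frac12\|\mu\|$. However, we never solve an equation for the frozen operator. We split $\mu$ into Littlewood--Paley pieces $\phi_r*\mu$ and prove the pointwise bound
\[
|\phi_r*\mu|\le C\omega(r)\,w_{Mr}*|\mu|.
\]
Here $w$ is an explicit integrable weight, $M$ is a constant, and $\omega$ is summable over dyadic $r$. The bound comes from the maximum principle, with its right-hand side as the barrier. Summing it controls the high frequencies of $\mu$, and a large resolvent parameter controls the low ones. The whole range $0<\underline\alpha\le\overline\alpha<2$ is covered at once.

Several ingredients have precedents. A maximum principle for functions with spectrum in an annulus was proved by Wang and Zhang \cite{WZ} for the fractional Laplacian, and was extended to rough kernels in \cite{LZ}. We exploit the spectral gap through an observation of Li \cite{Li}: a low-frequency function can be subtracted from a heavy-tailed kernel without destroying positivity. Li applies this to the heat kernel, and we apply it to the jump kernel. Mollifying a weak solution and estimating a commutator is the method of DiPerna and Lions \cite{DL}. The step that we have not seen elsewhere is the use of a barrier built from $|\mu|$, which lets the maximum principle produce a bound in total variation.

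Section 2 introduces the kernels and proves one elementary inequality. Section 3 contains the commutator estimate and the pointwise bound, and Section 4 deduces Theorem \ref{thm:main}.

\section{Preliminaries}

\subsection{Notation}

Assumption \ref{ass} is in force throughout. The positive constants $C,c_0,c_1,c_2$ depend only on $d$, on the data in that assumption, and on the function $\rho$ fixed in Section \ref{sec:LP}. The value of $C$ may change from line to line. For a finite signed measure $\mu$ we write $\|\mu\|=|\mu|(\Rd)$. For a function $f$ on $\Rd$ and $r>0$, let
\[
f_r(z):=r^{-d}f(z/r),\qquad \delta_f(z;h):=f(z+h)+f(z-h)-2f(z).
\]
We write $\jb z:=(1+|z|^2)^{1/2}$, so that
\begin{equation}\label{eq:peetre}
\jb{z+h}\le\sqrt2\,\jb z\jb h .
\end{equation}
Set
\[
\gamma:=\tfrac14\min\{\underline\alpha,2-\overline\alpha\},\qquad w(z):=\jb z^{-d-\gamma},\qquad
\omega(r):=\psi(r^\gamma)+\beta(r^\gamma)|\ln r|+r^\gamma .
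\]
By (b), (d) and the substitution $t=s^\gamma$, the integral $\int_0^1\omega(s)\frac{\mathrm{d}s}{s}$ is finite. Since $\psi$ and $\beta$ are nondecreasing, $\omega(2^{-j})\le2\omega(s)$ whenever $j\ge2$ and $2^{-j}\le s\le2^{1-j}$. Hence
\begin{equation}\label{eq:sum}
\sum_{j\ge1}\omega(2^{-j})<\infty .
\end{equation}

For $f\in C_b^2(\Rd)$, define the operator with coefficients frozen at $x$ by
\[
\A^xf(z):=\frac12\int_{\Rd}\delta_f(z;h)\frac{n(x,h)}{|h|^{d+\alpha(x)}}\dd h .
\]
It is bounded uniformly in $x$ and $z$, and $\A f(x)=\A^xf(x)$ because $n(x,\cdot)$ is even. Fubini's theorem gives, for every finite signed measure $\mu$,
\begin{equation}\label{eq:conv}
\A(f*\mu)(y)=\int_{\Rd}\A^yf(y-x)\,\mu(\mathrm{d}x).
\end{equation}
Replacing $h$ by $rh$ gives
\begin{equation}\label{eq:scale}
\A^xf_r(z)=\frac{r^{-d}}2\int_{\Rd}\delta_f(z/r;h)\,n(x,rh)\,r^{-\alpha(x)}|h|^{-d-\alpha(x)}\dd h .
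\end{equation}

\subsection{A convolution inequality}

The following estimate is standard.

\begin{lem}\label{lem:weight}
Let $\gamma\le s\le a\le2-\gamma$, and let $f\in C^2(\Rd)$ satisfy $|f(z)|+|\nabla^2f(z)|\le K\jb z^{-d-s}$ for all $z$. Then
\[
\int_{\Rd}|\delta_f(z;h)|\,|h|^{-d-a}\dd h\le CK\jb z^{-d-s},\qquad z\in\Rd .
\]
\end{lem}

\begin{proof}
We may take $K=1$. For $|h|\le1$, Taylor's formula and \eqref{eq:peetre} bound the integrand by $C\jb z^{-d-s}|h|^{\gamma-d}$, which is integrable over the unit ball. For $|h|>1$ we have $|h|^{-d-a}\le C\jb h^{-d-s}$, so this region contributes at most
\[
C\jb z^{-d-s}+C\int_{\Rd}\jb{z-h}^{-d-s}\jb h^{-d-s}\dd h .
\]
For each $h$, one of $|z-h|$ and $|h|$ is at least $|z|/2$. The last integrand is therefore at most $C\jb z^{-d-s}\big(w(h)+w(z-h)\big)$, and $w$ is integrable.
\end{proof}

\subsection{Littlewood--Paley kernels}\label{sec:LP}

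Fix a real, even Schwartz function $\rho$ whose Fourier transform $\hat\rho(\xi)=\int e^{-i\xi\cdot z}\rho(z)\dd z$ equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Put $\phi:=\rho-\rho_2$. Then $\int\rho=1$, $\phi_r=\rho_r-\rho_{2r}$, and $\hat\phi(\xi)=0$ for $|\xi|\le1/2$.

We combine \eqref{eq:scale} with Lemma \ref{lem:weight} for $a=\alpha(x)$. Taking $s=\gamma$ for $w$ and $\rho$, and $s=\alpha(x)$ for $\phi$, we obtain for all $r>0$ and $x,z\in\Rd$
\begin{align}
|\A^xw_r(z)|+|\A^x\rho_r(z)|&\le c_1r^{-\alpha(x)}w_r(z),\label{eq:Aw}\\
|\A^x\phi_r(z)|&\le C|z|^{-d-\alpha(x)}.\label{eq:Aphi}
\end{align}

The lower bound on $n$ enters only through the next lemma.

\begin{lem}\label{lem:g}
There are an even Schwartz function $g\ge0$ and a constant $c_0>0$ such that, for all $r>0$, $M\ge1$, $y\in\Rd$ and $h\neq0$,
\[
g_r*\phi_r=0,\qquad \frac{n(y,h)}{|h|^{d+\alpha(y)}}\ge r^{-\alpha(y)}g_r(h),\qquad g_r*w_{Mr}\ge c_0w_{Mr}.
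\]
\end{lem}

\begin{proof}
Let $g(h):=\varepsilon\rho(h/8)^2$, with $\varepsilon>0$ so small that $g(h)\le\kappa_1\jb h^{-d-2}$ for all $h$. Then $\hat g$ is supported in $\{|\xi|\le1/2\}$, which gives the first claim. The second follows from $g(h/r)\le\kappa_1|h/r|^{-d-\alpha(y)}$. Finally, \eqref{eq:peetre} and $M\ge1$ give
\[
w_{Mr}(z-rh)\ge2^{-(d+\gamma)/2}\,w_{Mr}(z)\,w(h).
\]
Integrating against $g(h)\dd h$ proves the third claim with $c_0:=2^{-(d+\gamma)/2}\int gw$.
\end{proof}

\section{Some estimates}

We first compare the operators frozen at two different points.

\begin{lem}\label{lem:comm}
For $r=2^{-j}$ with $j\ge1$, and all $x,y\in\Rd$,
\[
|(\A^x-\A^y)\phi_r(y-x)|\le c_2\,\omega(r)\,r^{-\alpha(y)}w_r(y-x).
\]
\end{lem}

\begin{proof}
Write $z=y-x$.

(i) Suppose $|z|>r^\gamma$. Then $|z|>r$, so $|z|^{-d-\gamma}\le Cr^{-\gamma}w_r(z)$. Also $|z|^{\gamma-a}\le r^{-2\gamma}$ for all $a\in[\gamma,2]$. Hence \eqref{eq:Aphi} gives
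\[
|\A^x\phi_r(z)|+|\A^y\phi_r(z)|\le Cr^{-3\gamma}w_r(z).
\]
This suffices, because $\alpha(y)\ge4\gamma$ implies $r^{-3\gamma}\le r^\gamma r^{-\alpha(y)}\le\omega(r)r^{-\alpha(y)}$.

(ii) Suppose $|z|\le r^\gamma$. As in \cite{Tang,Jin}, we use the mean value theorem in the exponent. Fix $h\ne0$ and put
\[
k(a):=r^{-a}|h|^{-d-a},\qquad m(h):=|h|^{-d-\gamma}+|h|^{-d-(2-\gamma)}.
\]
Let $a$ lie between $\alpha(x)$ and $\alpha(y)$. By \eqref{eq:sum} we have $|a-\alpha(y)||\ln r|\le\omega(r)\le C$, so $r^{-a}\le Cr^{-\alpha(y)}$. Since $4\gamma\le a\le2-4\gamma$, we also have $(1+|\ln|h||)|h|^{-d-a}\le Cm(h)$. Using $k'(a)=-(\ln r+\ln|h|)k(a)$ and $|\ln r|\ge\ln2$, we get
\[
k(a)\le Cr^{-\alpha(y)}m(h),\qquad |k'(a)|\le C|\ln r|\,r^{-\alpha(y)}m(h).
\]
Therefore
\begin{align*}
\big|n(x,rh)k(\alpha(x))-n(y,rh)k(\alpha(y))\big|
&\le\psi(r^\gamma)k(\alpha(y))+\kappa_2\big|k(\alpha(x))-k(\alpha(y))\big|\\
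&\le C\omega(r)\,r^{-\alpha(y)}m(h).
\end{align*}
By \eqref{eq:scale},
\[
|(\A^x-\A^y)\phi_r(z)|\le C\omega(r)\,r^{-\alpha(y)}r^{-d}\int_{\Rd}|\delta_\phi(z/r;h)|\,m(h)\dd h .
\]
The last integral is at most $Cw(z/r)$, by Lemma \ref{lem:weight} with $s=\gamma$ and $a\in\{\gamma,2-\gamma\}$.
\end{proof}

Now let $\lambda>0$, and let $\mu$ be a finite signed measure on $\Rd$ such that
\begin{equation}\label{eq:adj}
\int_{\Rd}(\lambda f-\A f)\dd\mu=0\qquad\text{for all }f\in C_b^2(\Rd).
\end{equation}
Applying \eqref{eq:adj} to the function $x\mapsto f(y-x)$ gives
\begin{equation}\label{eq:test}
\lambda(f*\mu)(y)=\int_{\Rd}\A^xf(y-x)\,\mu(\mathrm{d}x),\qquad y\in\Rd .
\end{equation}
The next proposition is the main step of the proof.

\begin{prop}\label{prop:block}
There are constants $M\ge1$ and $C$, independent of $\lambda$ and $\mu$, such that \eqref{eq:adj} implies
\[
|\phi_r*\mu|\le C\omega(r)\,w_{Mr}*|\mu|\quad\text{on }\Rd,\qquad\text{for all }r=2^{-j},\ j\ge1 .
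\]
\end{prop}

\begin{proof}
We may assume $\mu\ne0$. Choose $M\ge1$ with $c_1M^{-\gamma}\le c_0/3$, and set
\[
v:=\phi_r*\mu,\qquad W:=w_{Mr}*|\mu|,\qquad\theta:=3c_0^{-1}c_2M^d\omega(r)>0 .
\]
The functions $v$ and $W$ belong to $C_b^2(\Rd)$ and vanish at infinity, and $W>0$. Since $-\mu$ also satisfies \eqref{eq:adj}, it is enough to show that $u:=v-\theta W\le0$.

By \eqref{eq:test}, \eqref{eq:conv}, Lemma \ref{lem:comm} and the inequality $w_r\le M^dw_{Mr}$, we have for every $y$
\begin{equation}\label{eq:v}
(\lambda-\A)v(y)=\int_{\Rd}(\A^x-\A^y)\phi_r(y-x)\,\mu(\mathrm{d}x)\le\frac{c_0}3\,\theta\,r^{-\alpha(y)}W(y).
\end{equation}
By \eqref{eq:conv}, \eqref{eq:Aw} and the choice of $M$,
\begin{equation}\label{eq:W}
\A W(y)\le c_1(Mr)^{-\alpha(y)}W(y)\le\frac{c_0}3\,r^{-\alpha(y)}W(y).
\end{equation}

Suppose that $u$ is positive somewhere. Then it attains a positive global maximum at some point $y$. In particular $\lambda v(y)>0$, so \eqref{eq:v} and \eqref{eq:W} give
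\begin{equation}\label{eq:upper}
-r^{\alpha(y)}\A u(y)\le\frac{2c_0}3\,\theta\,W(y).
\end{equation}
On the other hand, $-\delta_u(y;h)\ge0$ for all $h$. We may therefore replace the jump kernel by its minorant from Lemma \ref{lem:g}:
\[
-r^{\alpha(y)}\A u(y)\ge-\frac12\int_{\Rd}\delta_u(y;h)g_r(h)\dd h
=u(y)\int_{\Rd}g\dd h-(g_r*v)(y)+\theta\,(g_r*W)(y).
\]
The first term on the right is positive. By Lemma \ref{lem:g}, the second vanishes and the third is at least $c_0\theta W(y)$. This contradicts \eqref{eq:upper}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We first sum the bounds of Proposition \ref{prop:block}.

\begin{prop}\label{prop:zero}
There is $\lambda_0>0$ such that, for $\lambda\ge\lambda_0$, the only finite signed measure satisfying \eqref{eq:adj} is $\mu=0$.
\end{prop}

\begin{proof}
For integers $N>J\ge1$ we have
\[
\rho_{2^{-N}}*\mu=\rho_{2^{-J}}*\mu+\sum_{j=J+1}^N\phi_{2^{-j}}*\mu .
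\]
By \eqref{eq:test} and \eqref{eq:Aw}, $|\rho_r*\mu|\le c_1\lambda^{-1}r^{-2}\,w_r*|\mu|$ for $r\le1$. We use this for the first term and Proposition \ref{prop:block} for the others. Since $\|w_r*|\mu|\|_{L^1}=\|w\|_{L^1}\|\mu\|$ for all $r>0$, we obtain
\[
\|\rho_{2^{-N}}*\mu\|_{L^1}\le C\Big(\frac{4^J}\lambda+\sum_{j>J}\omega(2^{-j})\Big)\|\mu\| ,
\]
with $C$ independent of $N$, $J$, $\lambda$ and $\mu$. By \eqref{eq:sum} we can choose first $J$ and then $\lambda_0$ so that the right-hand side is at most $\frac12\|\mu\|$ for $\lambda\ge\lambda_0$. For $f\in C_c(\Rd)$ with $|f|\le1$, the functions $\rho_{2^{-N}}*f$ converge uniformly to $f$. As $\rho$ is even,
\[
\Big|\int_{\Rd}f\dd\mu\Big|=\lim_{N\to\infty}\Big|\int_{\Rd}f(y)\,(\rho_{2^{-N}}*\mu)(y)\dd y\Big|\le\frac12\|\mu\| .
\]
Taking the supremum over $f$ gives $\|\mu\|\le\frac12\|\mu\|$, so $\mu=0$.
\end{proof}

The remaining argument is classical (see \cite[Chapter 4, Theorem 4.2]{EK}), and we include it for completeness.

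\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\bP_1,\bP_2$ be solutions with the same initial law. For $\lambda\ge\lambda_0$, define the finite measures
\[
\mu_i:=\int_0^\infty e^{-\lambda t}\,\bP_i(X_t\in\cdot\,)\dd t,\qquad i=1,2 .
\]
For $f\in C_b^2(\Rd)$ we have $\bE_if(X_t)=\bE_if(X_0)+\int_0^t\bE_i\A f(X_s)\dd s$. Integrating against $\lambda e^{-\lambda t}\dd t$ gives
\[
\int_{\Rd}(\lambda f-\A f)\dd\mu_i=\bE_if(X_0).
\]
Thus $\mu_1-\mu_2$ satisfies \eqref{eq:adj}, and $\mu_1=\mu_2$ by Proposition \ref{prop:zero}. So for $f\in C_b(\Rd)$ the two bounded, right-continuous functions $t\mapsto\bE_if(X_t)$ have the same Laplace transform on $[\lambda_0,\infty)$, and they are therefore equal. We have shown that any two solutions with the same initial law have the same one-dimensional distributions.

Now let $0\le t_1<\dots<t_{k+1}$, and suppose inductively that $Y:=(X_{t_1},\dots,X_{t_k})$ has the same law under $\bP_1$ and $\bP_2$. Let $B\in\sigma(Y)$ satisfy $\bP_1(B)=\bP_2(B)>0$. Since $B\in\mathcal F_{t_k}$, the law of $(X_{t_k+t})_{t\ge0}$ under $\bP_i(\,\cdot\mid B)$ solves the martingale problem for $\A$. These two solutions have the same initial law by the induction hypothesis, and hence the same law at time $t_{k+1}-t_k$. It follows that $(Y,X_{t_{k+1}})$ has the same law under $\bP_1$ and $\bP_2$. All finite-dimensional distributions therefore agree, and $\bP_1=\bP_2$.
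\end{proof}

\end{document}
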